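\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Pc}{\mathrm{Pc}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Tw}{\mathrm{Tw}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\uW}{{}^*W}
\newcommand{\uO}{{}^*\Omega}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{notation}[theorem]{Notation}

\begin{document}

\begin{abstract}
We study elementary subgroups and homogeneity in arbitrary Coxeter groups of finite rank. Firstly, we prove that no such group has a proper elementary subgroup. Secondly, we prove that all of them are uniformly almost homogeneous, and that the even ones are homogeneous. In particular, right-angled Coxeter groups are homogeneous, which solves a problem left open by M\"uhlherr, Paolini and Shelah. These results follow from the existence of a single formula, true of the Coxeter generators, all of whose solutions generate a copy of the group. Finally, we prove that a right-angled Coxeter group is the only model of its theory generated by finitely many torsion elements, which confirms the right-angled case of a conjecture of Andr\'e and Paolini.
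\end{abstract}

\title{Homogeneity and Minimality of Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Two basic questions about the first-order theory of a finitely generated group are which of its subgroups are elementary, and whether it is \emph{homogeneous}, that is, whether tuples with the same type are automorphic. For free groups the answers \cite{perin, perin_sklinos, houcine} rely on the machinery built for Tarski's problem, and through it on negative curvature. M\"uhlherr, Paolini and Shelah \cite{MPS} took up both questions for Coxeter groups. They obtained partial answers for right-angled Coxeter groups (RACGs), and left the homogeneity of these groups open. The main results to date are as follows.

\begin{fact} Let $W$ be a Coxeter group of finite rank.
\begin{enumerate}[(a)]
\item If $W$ is right-angled and reflection independent \cite{MPS}, or hyperbolic \cite{AP2}, then $W$ has no proper elementary subgroup.
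\item If $W$ is affine, or hyperbolic and even, or hyperbolic and one-ended, then $W$ is homogeneous (\cite{AP2}, extending \cite{PS}).
\item If $W$ is hyperbolic, then $W$ is uniformly almost homogeneous \cite{AP2}.
\item If $W$ is even, then $W$ embeds in every model of its theory \cite{AP1}.
\end{enumerate}
\end{fact}

Our first main result solves the problem of elementary subgroups completely.

\begin{theorem}\label{th_minimal} A Coxeter group of finite rank has no proper elementary subgroup.
\end{theorem}

Our second main result removes hyperbolicity from (c) and from the even case of (b), and answers the question of \cite{MPS}.

\begin{theorem}\label{th_homogeneous} Let $(W,S)$ be a Coxeter system of finite rank.
\begin{enumerate}[(1)]
\item There is $k<\omega$ such that the realizations in $W$ of the type of any finite tuple form at most $k$ orbits under $\mathrm{Aut}(W)$.
\item If $(W,S)$ is even, in particular if it is right-angled, then $W$ is homogeneous.
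\end{enumerate}
\end{theorem}

One does not expect $k=1$ in general: in \cite{AP2} there is a virtually free Coxeter group with two non-automorphic elements satisfying the same $\exists\forall\exists$-formulas.

Both theorems are deduced from the next one, whose proof occupies most of the paper. Injectivity of a homomorphism is an infinite conjunction of inequations. We show that it is implied by one formula true of the generators.

\begin{theorem}\label{th_formula} Let $(W,S)$ be a Coxeter system of finite rank. There is a formula $\delta((x_s)_{s\in S})$ without parameters such that $W\models\delta(S)$ and, whenever $G\equiv W$ and $G\models\delta(\bar g)$, the map $s\mapsto g_s$ extends to an embedding of $W$ in $G$.
\end{theorem}

\begin{corollary}\label{cor_embed} A Coxeter group of finite rank embeds in every model of its theory. Hence two elementarily equivalent Coxeter groups of finite rank embed in each other, and they are isomorphic if one of them is co-Hopfian.
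\end{corollary}

The proof also gives a criterion for primality. It covers the $2$-spherical groups treated in \cite{MPS} as well as the one-ended hyperbolic Coxeter groups.

\begin{theorem}\label{th_prime} Let $(W,S)$ have finite rank and no affine component of rank $\geq 3$. Suppose that, whenever $C\subseteq S$ disconnects the Coxeter graph, $C$ has no affine component of rank $\geq 3$ and the union of its non-spherical components has finite centralizer in $W$. Then $W$ is a prime model of its theory, and every Coxeter group of finite rank elementarily equivalent to $W$ is isomorphic to $W$.
\end{theorem}

Lastly, we consider models which are not assumed to be Coxeter groups. Andr\'e and Paolini \cite{AP1} conjectured that a group generated by finitely many torsion elements and elementarily equivalent to a Coxeter group is a Coxeter group. They proved this when each irreducible component is finite, affine or hyperbolic. Elementarily equivalent RACGs are isomorphic by \cite{CKR}; see also \cite{CKN} for the finitely generated models of some RACGs. We prove:

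\begin{theorem}\label{th_rigid} Let $W$ be a RACG of finite rank or, more generally, a Coxeter group of finite rank whose finite labels are powers of $2$. If $G\equiv W$ is generated by finitely many torsion elements, then $G\cong W$.
\end{theorem}

We do not settle the conjecture for arbitrary labels.

For even groups, Theorem~\ref{th_formula} is close to the result of \cite{MPS} that self-similarities are injective. That result counts conjugacy classes of reflections, and it fails in the presence of odd labels. We proceed instead as follows. In Section~\ref{sec_comb} we decompose $W$ hierarchically along parabolic subgroups, and we show that endomorphisms which respect the hierarchy are injective. In Sections~\ref{sec_walls} and~\ref{sec_formula} we study the walls of an ultrapower of $W$. We show that a sequence of endomorphisms with elementary limit differs from that limit, along the hierarchy, by elements of definable subgroups. A non-injective term of the sequence then yields a non-injective endomorphism which respects the hierarchy.

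This last transfer follows the pattern of the arguments of Sela and Perin \cite{perin}. In place of the shortening argument and the Rips machine we use the Grid Lemma of Caprace and Przytycki \cite{CM}. Our decompositions are the visual ones of Mihalik and Tschantz \cite{MT}, which also underlie Fioravanti's proof of the Twist Conjecture \cite{fioravanti}.

\section{Model Theoretic Preliminaries}

We refer to \cite{marker} for background. Types are taken over $\emptyset$, while ``definable'' allows parameters.

\begin{definition} A group $G$ is \emph{uniformly almost homogeneous} if it satisfies the conclusion of Theorem~\ref{th_homogeneous}(1), and \emph{homogeneous} if it does so with $k=1$. It is \emph{prime} if it embeds elementarily in every model of its theory.
\end{definition}

A finitely generated group is prime as soon as the orbit of a generating tuple under automorphisms is definable without parameters, since it is then countable and atomic.

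\begin{notation} We fix a non-principal ultrafilter on $\omega$, to which ``almost all'' refers, and we write ${}^*X\supseteq X$ for the ultrapower of $X$. The word ``finite'' always has its standard meaning.
\end{notation}

We use \L o\'s's theorem freely. We also use \emph{saturation}: a decreasing sequence of non-empty internal sets has non-empty intersection.

\begin{notation} Let $G$ have finitely many conjugacy classes of involutions, and let $\bar s$ be a finite tuple of involutions. A \emph{marking} is a tuple $c$ of conjugacy classes of involutions, of the same length as $\bar s$. We write $[\bar x]$ for the marking determined by $\bar x$, and $(G,c)$ for the expansion of $G$ by a predicate for each entry of $c$.
\end{notation}

\begin{lemma}\label{lem_marking} Let $G$ and $\bar s$ be as above.
\begin{enumerate}[(1)]
\item If $\tp(\bar a)=\tp(\bar b)$, then $(G,[\bar s],\bar a)\equiv(G,c,\bar b)$ for some marking $c$.
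\item Let $\Sigma\subseteq\tp(\bar s)$ and $\delta_0\in\tp(\bar s)$, and suppose that each solution of $\delta_0$ in $G$ with marking $[\bar s]$ satisfies $\Sigma$. Then there is $\delta\in\tp(\bar s)$ all of whose solutions in $G$ satisfy $\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof} (1) One can quantify over markings by quantifying over tuples of involutions. So each sentence true in $(G,[\bar s],\bar a)$ holds in some $(G,c,\bar b)$. There are finitely many markings, so one of them works for all sentences.

(2) Call a marking bad if it is the marking of a solution of $\delta_0$ which fails some formula of $\Sigma$. Choose such a formula for each bad marking, and let $\chi$ be their conjunction. Let $\delta(\bar x)$ say that $\bar x$ is a tuple of involutions satisfying $\delta_0$, and that every solution $\bar y$ of $\delta_0$ with $[\bar y]=[\bar x]$ satisfies $\chi$. Then $\bar s$ satisfies $\delta$, and no solution of $\delta$ has a bad marking.
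\end{proof}

\section{Coxeter Groups}

From now on $(W,S)$ is a Coxeter system of finite rank, with Coxeter matrix $m$ and set of reflections $T=S^W$. Facts stated without a reference can be found in \cite{davis, humphreys, krammer}.

\begin{notation} The \emph{Coxeter graph} $\Gamma$ has vertex set $S$, with distinct $s,t$ adjacent when $m(s,t)<\infty$. For $K\subseteq S$ we let $W_K=\langle K\rangle$, and we let $K^\perp$ be the set of elements of $S-K$ commuting with $K$. A \emph{component} of $K$ is an irreducible component. A subset of $S$, or a parabolic subgroup, is \emph{Euclidean} if it is irreducible affine of rank $\geq 3$. We write $K_\infty$ (resp.\ $K_\eu$) for the union of the non-spherical (resp.\ Euclidean) components of $K$, and $\Pc$ for parabolic closure.
\end{notation}

\begin{fact}\label{fact_parabolic}
\begin{enumerate}[(a)]
\item Intersections of parabolic subgroups are parabolic, and a proper inclusion of parabolic subgroups increases the rank. Finite subgroups have finite parabolic closure, so they form finitely many conjugacy classes. A finite subgroup generated by two reflections has parabolic closure of rank $\leq2$.
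\item \cite{deodhar_roots, krammer} If $X=X_\infty$, then $C_W(W_X)=W_{X^\perp}$ and $N_W(W_X)=W_X\times W_{X^\perp}$. Moreover, $W_X$ is not conjugate to $W_Y$ for any $Y\neq X$.
\item \cite{harpe} An infinite irreducible Coxeter group is virtually abelian if and only if it is affine. In that case its proper parabolic subgroups are finite, its non-trivial normal subgroups have finite index, and its reflection length is bounded \cite{MP}.
\end{enumerate}
\end{fact}

For an infinite irreducible parabolic subgroup $Q$ we write $Q^\perp$ for its centralizer. A reflection, or an irreducible parabolic subgroup, contained in $Q\times Q^\perp$ lies in one of the two factors.

\subsection{Walls}

Let $\rho_0$ be the geometric representation of $W$ on $V=\bigoplus_{s\in S}\mathbb R\alpha_s$, with bilinear form $B_0$, and let $V_K$ be the span of $\{\alpha_s:s\in K\}$. Let $\Omega\subseteq V^*$ be the interior of the Tits cone. It is a convex cone whose points have finite stabilizers. Each reflection fixes a \emph{wall} of $\Omega$, which bounds two open \emph{half-spaces}. We identify $W$ with the orbit of a point of the open fundamental chamber, and we call its elements \emph{chambers}. The walls \emph{of} a subgroup are those of the reflections it contains. Two distinct walls \emph{cross} if they meet.

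\begin{fact}\label{fact_walls}
\begin{enumerate}[(a)]
\item Two distinct walls cross if and only if their reflections generate a finite group. Hence $B_0$ takes finitely many values on pairs of roots with crossing walls.
\item \cite{NR} There is a bound on the size of a family of pairwise crossing walls.
\item A minimal gallery crosses exactly the walls separating its ends, once each. The walls of $gW_Lg^{-1}$ are exactly those which separate two chambers of $gW_L$.
\end{enumerate}
\end{fact}

\begin{fact}[Grid Lemma {\cite[Lemma~2.8]{CM}}]\label{fact_grid} There is $d<\omega$ with the following property. Let $a_0,\dots,a_k$ and $b_0,\dots,b_l$, with $k,l>2d$, be the reflections of two strictly nested families of half-spaces, and suppose that the wall of each $a_i$ crosses the wall of each $b_j$. Then either $\Pc(a_0,\dots,a_k)$ is Euclidean, or $\Pc(a_d,\dots,a_{k-d})$ and $\Pc(b_0,\dots,b_l)$ generate their direct product, and this product is parabolic.
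\end{fact}

Let $P=W_A$ be Euclidean, and let $\nu=\sum_{a\in A}c_a\alpha_a$, with all $c_a>0$, span the radical of $B_0$ on $V_A$. Then $p(\nu)>0$ for $p\in\Omega$. Thus $\pi_P(p)=p|_{V_A}/p(\nu)$ lies in the Euclidean space $E_P=\{f\in V_A^*:f(\nu)=1\}$, on which $P$ acts as a cocompact reflection group. The map $\pi_P$ is equivariant for $P\times P^\perp$, which fixes $\nu$, and $P^\perp$ acts trivially on $E_P$. It sends sums to convex combinations, and the walls of $P$ are the preimages of the mirrors. We use the same notation for conjugates of $W_A$.

\begin{lemma}\label{lem_euclid} If $P$ is Euclidean and $r\in T-(P\times P^\perp)$, then the number of walls of $P$ crossed by the wall of $r$ is bounded in terms of $(W,S)$.
\end{lemma}

\begin{proof} Let $P=W_A$ and let $\beta$ be the positive root of $r$. We have $B_0(\alpha_s,\nu)\leq0$ for $s\in S$, with equality exactly for $s\in A\cup A^\perp$. So $B_0(\beta,\nu)\neq0$. The mirrors of $P$ form finitely many parallelism classes, and suitably signed roots in one class differ by non-zero multiples of $\nu$. Hence $B_0(\beta,\cdot)$ is injective on each class, and Fact~\ref{fact_walls}(a) applies.
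\end{proof}

\subsection{Reflection Subgroups}

Let $I(w)$ be the set of reflections whose walls separate $e$ from $w$. It has $\ell_S(w)$ elements, and it generates the smallest $W_K$ containing $w$.

\begin{fact}[\cite{deodhar, dyer}]\label{fact_dyer} Let $U=\langle T_0\rangle$ with $T_0\subseteq T$, and let $R=\{t\in T:I(t)\cap U=\{t\}\}$, the \emph{canonical basis} of $U$. Then $(U,R)$ is a Coxeter system, $R^U=U\cap T=T_0^U$, $|R|\leq|T_0|$, and $\ell_R(u)=|I(u)\cap U|$ for $u\in U$.
\end{fact}

The next two lemmas are well known.

\begin{lemma}\label{lem_intersection} Let $U$ and $R$ be as above. If $P\leq W$ is parabolic, then $U\cap P$ is a parabolic subgroup of $(U,R)$.
\end{lemma}

\begin{proof} Conjugating by an element of $U$, we may write $P=gW_Lg^{-1}$ with $g$ shortest in $Ug$. Then no wall of $U$ separates $u$ from $ug$, for $u\in U$. If $e\neq u\in U\cap P$, the wall of some $r\in R$ separates $e$ from $u$, and hence $g$ from $ug\in gW_L$. So $r\in P$, and $\ell_R(ru)<\ell_R(u)$. By induction, $U\cap P=\langle R\cap P\rangle$.
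\end{proof}

\begin{lemma}\label{lem_even} $(W,S)$ is even if and only if every finite subgroup generated by two distinct reflections lies in some $\langle r,r'\rangle$ with $r,r'\in T$ and $o(rr')$ finite and even. In that case $S$ contains exactly one element of each class of reflections. For $s\neq t$, the label $m(s,t)$ is then the largest finite order of an element of $s^Wt^W$, and it is $\infty$ if there is none.
\end{lemma}

\begin{proof} Such a finite subgroup is conjugate into a finite $W_{\{s,t\}}$, and the finite $W_{\{s,t\}}$ are maximal among such subgroups (Fact~\ref{fact_parabolic}(a)). This gives the equivalence. For the rest, note also that the generators of an even system have distinct images in the abelianization.
\end{proof}

\section{A Sufficient Condition for Injectivity}\label{sec_comb}

The goal of this section is Proposition~\ref{prop_tame}. No logic is involved.

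\subsection{A Combination Theorem}

Let $\mathcal X$ be the affine space of symmetric bilinear forms $B$ on $V$ such that $B(\alpha_s,\alpha_t)=B_0(\alpha_s,\alpha_t)$ whenever $m(s,t)<\infty$. Each $B\in\mathcal X$ gives a representation $\rho_B$ in which $s$ acts as the $B$-reflection in $\alpha_s$. The \emph{root line} of $t\in T$ is the image of $\rho_B(t)-1$. The root line of any reflection in $\langle T_0\rangle$ lies in the span of the root lines of $T_0\subseteq T$.

\begin{definition} A finite family of reflections is \emph{independent} if its root lines are linearly independent for some $B\in\mathcal X$, or equivalently for Zariski generic $B$. A homomorphism $\varphi:W_K\to W$ is \emph{free} if it is injective and $\varphi(K)$ is an independent family of reflections.
\end{definition}

Independence is invariant under conjugation. For reflections of $W_L$ it has the same meaning in $(W_L,L)$ as in $(W,S)$.

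\begin{lemma}\label{lem_preimage} Let $\varphi:W_K\to W$ be free, let $C\subseteq K$, and let $P$ be a parabolic subgroup containing $\varphi(W_C)$. Then $P$ has rank at least $|C|$. If equality holds, then $\varphi^{-1}(P)=W_C$.
\end{lemma}

\begin{proof} An independent family in $P$ has size at most the rank of $P$, which gives the first claim. Let $R$ be the canonical basis of $U=\varphi(W_K)$. We have $|R|\leq|K|$, and the root lines of $R$ span those of $\varphi(K)$, so $R$ is independent. Suppose that $P$ has rank $|C|$. By Lemma~\ref{lem_intersection}, $U\cap P$ is generated by an independent family, hence by at most $|C|$ reflections. Since $U\cap T=\varphi(K)^U$, the group $\varphi^{-1}(P)\geq W_C$ is also generated by at most $|C|$ reflections. The span of their roots for $\rho_0$ contains $V_C$, so it equals $V_C$. Thus they lie in $W_C$.
\end{proof}

\begin{lemma}\label{lem_amalgam} Let $G$ be the amalgam of $G_1,\dots,G_r$, $r\geq2$, over a common subgroup $D$ which is not properly contained in any of its conjugates. Let $n_j\in N_G(D)$ and $G'_j=n_jG_jn_j^{-1}$. Then the natural map from the amalgam of the $G_j'$ over $D$ to $G$ is injective.
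\end{lemma}

\begin{proof} Consider the Bass--Serre tree of the star with center $D$ and leaves $G_j$. Let $z_j$ be the vertex $n_jG_j$, and let $Z$ be the finite subtree spanned by the $z_j$. Every edge of $Z$ has stabilizer $D$.

Suppose that two edges of $Z$ meet at some $z_k$. An element $g\in G_k'$ maps the first to the second, so $g$ normalizes $D$. Replace $n_j$ by $gn_j$ for all $z_j$ beyond the first edge. This changes the amalgam by an isomorphism compatible with the map to $G$, and it decreases the number of edges of $Z$. So we may assume that each $z_k$ is a leaf of $Z$.

Let $h=h_1\cdots h_q$, with $q\geq1$, $h_i\in G'_{j_i}-D$ and $j_i\neq j_{i+1}$. Pick $j_0\neq j_1$ and $j_{q+1}\neq j_q$. The paths $h_1\cdots h_i[z_{j_i},z_{j_{i+1}}]$, for $0\leq i\leq q$, concatenate without backtracking. Hence the leaf $z_{j_1}$ of $Z$ is an interior vertex of $[z_{j_0},hz_{j_{q+1}}]$, and so $h\neq e$.
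\end{proof}

\begin{definition}[\cite{MT}] A \emph{visual decomposition} of $K\subseteq S$ is a finite tree with a set $K_j\subseteq K$ at each vertex $j$, such that each $s\in K$ occurs on a non-empty subtree and any two adjacent elements of $K$ lie in a common $K_j$. The set of an edge $\varepsilon=jl$ is $C_\varepsilon=K_j\cap K_l$.
\end{definition}

In this situation $W_K$ is the tree product of the $W_{K_j}$ along the $W_{C_\varepsilon}$.

\begin{theorem}\label{th_combination} Let $(K_j)$ be a visual decomposition of $S$ and let $\varphi\in\mathrm{End}(W)$. Suppose that, for each $j$, the restriction of $\varphi$ to $W_{K_j}$ is free and has image in a conjugate $g_jW_{K_j}g_j^{-1}$. Then $\varphi$ is free.
\end{theorem}

\begin{proof} We use induction on the number $r$ of vertices, and we may assume $r\geq 2$. Let $\mathcal T$ be the Bass--Serre tree, and let $v_j$ be its vertex $W_{K_j}$.

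\smallskip\noindent\emph{Step 1: reduction to conjugate edge groups.}
For $\varepsilon=jl$, the group $\varphi(W_{C_\varepsilon})$ fixes the path $\gamma_\varepsilon=[g_jv_j,g_lv_l]$, and so does its parabolic closure $P_\varepsilon$. This path contains an edge of type $\varepsilon$. By Lemma~\ref{lem_preimage}, $P_\varepsilon$ is the full stabilizer of that edge, so it is conjugate to $W_{C_\varepsilon}$.

Let $C$ be an edge set of least size and let $D=W_C$. Call $\varepsilon$ \emph{thin} if $W_{C_\varepsilon}$ is conjugate to $D$. Comparing ranks, we see that if $\gamma_\varepsilon$ contains an edge of thin type, then $\varepsilon$ is thin. Delete the thin edges from the finite tree, and let $L$ be the union of the $K_j$ over one of the remaining subtrees. For $j,l$ in this subtree, $[g_jv_j,g_lv_l]$ has no edge of thin type, so $g_l\in g_jW_L$. Hence $\varphi$ maps $W_L$ into $g_jW_Lg_j^{-1}$, and it is free on $W_L$ by induction. The sets $L$ form a visual decomposition. If it has fewer than $r$ vertices we are done. So we assume that all edges are thin.

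\smallskip\noindent\emph{Step 2: injectivity.}
Let $Z\subseteq\mathcal T$ be the subtree fixed by $D$, and let $N=N_W(D)$. The edges of $Z$ are those with stabilizer exactly $D$, so each $W$-orbit of edges meets $Z$ in exactly one $N$-orbit. Thus $N\backslash Z$ is a connected graph with $r-1$ edges which maps onto the tree $W\backslash\mathcal T$, and this map is an isomorphism. Lift $N\backslash Z$ to a subtree $Z_0\subseteq Z$, with vertices $c_jv_j$, and put $G_j=c_jW_{K_j}c_j^{-1}$. Then $W$ is the amalgam of the $G_j$ over $D$, and $N$ is generated by the groups $N\cap G_j$.

The group $\Pc(\varphi(D))$ is conjugate to $D$. Composing $\varphi$ with an inner automorphism, we may assume that it equals $D$. The vertex $\varphi(c_j)g_jv_j$ is fixed by $\varphi(G_j)\geq\varphi(D)$, so it lies in $Z$. It therefore equals $n_jc_jv_j$ for some $n_j\in N$, and
$$\varphi(G_j)\leq n_jG_jn_j^{-1}.$$
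The pair $(G_j,D)$ is conjugate to a pair $(W_{K_j},W_{C_\varepsilon})$, so $\varphi(G_j)\cap D=\varphi(D)$ by Lemma~\ref{lem_preimage}. Hence $\varphi$ sends reduced words to reduced words of the amalgam of the $n_jG_jn_j^{-1}$ over $D$. By Lemma~\ref{lem_amalgam}, $\varphi$ is injective.

\smallskip\noindent\emph{Step 3: independence.}
For generic $B$, the root lines of $\varphi(G_j)$ span $\rho_B(n_jc_j)V_{K_j}$. So it suffices to show that
\begin{equation}\label{eq_span}\tag{$\star$}\textstyle\sum_j\rho_B(n_jc_j)V_{K_j}=V\end{equation}
for generic $B$, since then the $|S|$ root lines of $\varphi(S)$ span $V$. The condition is Zariski open, so one $B\in\mathcal X$ is enough.

Write $X=C_\infty$, $F=C-X$ and $V_j=\rho_0(c_j)V_{K_j}\supseteq V_C$. The $V_j$ span $V$, because the $G_j$ generate $W$. Since $|S|=\sum_j|K_j|-(r-1)|C|$, we get $V/V_C=\bigoplus_jV_j/V_C$. The form $B_0$ is positive definite on $V_F$; let $V'\supseteq V_X$ be the orthogonal complement of $V_F$. Choose a complement $M_j$ of $V_C$ in $V_j$ with
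$$V_j\cap V_{X^\perp}\cap V'\subseteq M_j\subseteq V'.$$
Let $B'$ be the symmetric form which agrees with $B_0$ on each $V_j$ and makes the $M_j$ pairwise orthogonal. The $B'$-reflections in the roots of $G_j$ define a representation of $G_j$ on $V$ which agrees with $\rho_0$ on $V_j$. These representations coincide on $D$, so they extend to a representation $\rho'$ of $W$.

For $s\in K_j$ put $\alpha'_s=\rho'(c)^{-1}\rho_0(c)\alpha_s$, where $c\in c_jW_{K_j}$. This does not depend on $c$, because $\rho'$ and $\rho_0$ give the same action of $G_j$ on $V_j$. It does not depend on $j$ either, because the cosets of adjacent vertices of $Z_0$ intersect. For $s,t\in K_j$ we have $B'(\alpha'_s,\alpha'_t)=B_0(\alpha_s,\alpha_t)$, and $\rho'(s)$ is the $B'$-reflection in $\alpha_s'$. The span of the $\alpha'_s$ is $\rho'$-invariant, so it contains each $V_j$. Hence the $\alpha_s'$ form a basis. In this basis $\rho'$ is $\rho_B$ for some $B\in\mathcal X$, and \eqref{eq_span} reads $\sum_j\rho'(n_j)V_j=V$.

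It remains to see that $\rho'(N)$ preserves each $V_l$. Clearly $N\cap G_l$ does. For $j\neq l$, Fact~\ref{fact_parabolic}(b) gives $N\cap G_j=W_X\times(N\cap G_j\cap W_{X^\perp})$. The first factor lies in $G_l$. The second preserves $V_C$. It also fixes $M_l$ pointwise, since the roots of the parabolic subgroup $G_j\cap W_{X^\perp}$ lie in $V_F\oplus M_j$, which is $B'$-orthogonal to $M_l$.
\end{proof}

\subsection{Closed Subsets}

\begin{definition} Let $C,K\subseteq S$, and put $C^\sharp=(C_\infty)^\perp\cup C_\eu$.
\begin{enumerate}[(1)]
\item $C$ is \emph{flexible} if $C^\sharp$ is not spherical.
\item $C$ \emph{cuts} $K$ if $K-C$ meets two connected components of $\Gamma-C$.
\item $K$ is \emph{closed} if $C^\sharp\subseteq K$ for every flexible $C$ which cuts $K$.
\item $K$ is \emph{rigid} if no flexible $C$ cuts $K$.
\end{enumerate}
\end{definition}

Each element of $C^\sharp$ is equal or adjacent to each element of $C_\infty$. Also, $D\subseteq C$ implies $D^\sharp\supseteq C^\sharp$, because a Euclidean component of $C$ either is a component of $D$ or lies in $(D_\infty)^\perp$. In particular, subsets of flexible sets are flexible.

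\begin{lemma}\label{lem_closed} A closed set which is not rigid has a visual decomposition into closed proper subsets.
\end{lemma}

\begin{proof} Let $K$ be closed, and let $C$ be flexible and cut $K'\subseteq K$. In the system $(W_K,K)$, the set $C\cap K$ cuts $K'$, and $(C\cap K)^\sharp$ contains $C^\sharp$. So a subset of $K$ which is closed, or rigid, in $(W_K,K)$ is so in $(W,S)$. Hence it suffices to decompose $S$, assuming that it is not rigid.

Let $X$ be minimal among the sets $C_\infty$ with $C$ flexible and cutting $S$. An \emph{$X$-set} is a set $C$ with $C_\infty=X$. All $X$-sets are flexible. We start with the trivial decomposition of $S$. Whenever the subgraph of $\Gamma$ induced on a vertex set $K$ is disconnected by an $X$-set $C\subseteq K$, we split $K$ along $C$ into two proper subsets. Each edge set at $K$ lies in one of the two, as its part outside $C$ is a clique. This process makes at least one step, and it stops. We then collapse edges whose set equals the set at one of their ends, until there are none.

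We claim that each vertex set $K$ is now closed. Suppose that $C$ is flexible and cuts $K$, and that $u\in C^\sharp-K$. Let $\varepsilon$ be the edge at $K$ leading to the vertex sets which contain $u$, and let $Y$ be the union of the sets beyond $\varepsilon$. Then $Y\cap K=C_\varepsilon$, and all neighbors of elements of $Y-C_\varepsilon$ lie in $Y$. Hence $C_\infty\subseteq Y$.

If $C_\infty\subseteq C_\varepsilon$, then $C_\infty=X$ by minimality. So $C\cap K$ is an $X$-set which disconnects $K$, a contradiction. Therefore $C_\infty$ meets $Y-C_\varepsilon$, and so $C\subseteq Y$. The set $K-C_\varepsilon$ is non-empty and connected. The connected component of $\Gamma-C_\varepsilon$ containing it is disjoint from $Y$, hence from $C$. Since $C$ cuts $K$, some $b\in C_\varepsilon$ has no neighbor in this connected component. Thus the flexible set $C_\varepsilon-\{b\}$ cuts $K$. If $b\notin X$, it is an $X$-set which disconnects $K$. If $b\in X$, it contradicts the minimality of $X$.
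\end{proof}

\begin{notation} By Lemma~\ref{lem_closed} we can fix a finite rooted tree $\mathcal H$ of closed sets $K_v$ such that the root carries $S$, the leaves carry rigid sets, and the children of any other node $v$ carry the vertex sets of a visual decomposition of $K_v$. For each irreducible affine $A\subseteq S$ we also fix an element $\lambda_A\in W_A$ of infinite order which is a product of two reflections.
\end{notation}

\begin{definition} The \emph{twisting groups} of $K\subseteq S$ are the groups $W_{(C_\infty)^\perp}$, for $C$ flexible and cutting $K$, and the groups $W_A$, for $A$ a Euclidean component of such a $C$ or of $K$. We let $\Tw(K)$ be the group generated by their $W_K$-conjugates.
\end{definition}

If $K$ is closed then $\Tw(K)\leq W_K$, and if $K$ is rigid then $\Tw(K)=W_{K_\eu}$.

\begin{proposition}\label{prop_tame} Let $\psi\in\mathrm{End}(W)$ be such that $\psi(S)\subseteq T$ and each $\psi(\lambda_A)$ has infinite order. Suppose that there are $g_v\in W$, for $v\in\mathcal H$, such that:
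\begin{enumerate}[(i)]
\item $g_v^{-1}g_{v'}\in\Tw(K_v)$ for each child $v'$ of $v$;
\item $g_v^{-1}\psi(s)g_v\in\Tw(K_v)s$ for each leaf $v$ and each $s\in K_v$.
\end{enumerate}
Then $\psi$ is injective.
\end{proposition}

\begin{proof} We show that $\psi_v:w\mapsto g_v^{-1}\psi(w)g_v$ restricts to a free endomorphism of $W_{K_v}$. By (i) and Theorem~\ref{th_combination}, this passes from the children of $v$ to $v$. So let $v$ be a leaf and $E=(K_v)_\eu$. For $s\in K_v-E$, the only reflection in $W_Es$ is $s$, so $\psi_v(s)=s$. Further, $\psi_v$ maps $W_E$ into itself. A non-trivial normal subgroup of $W_E$ meets some component $W_A$ non-trivially, and so contains a non-trivial power of $\lambda_A$. Hence $\psi_v$ is injective on $W_E$, and its image has finite index, as $W_E$ is virtually abelian. For each component $A$ of $E$, the reflections of $\psi_v(E)$ which lie in $W_A$ thus generate a cocompact group. Their mirrors have no common point and no common direction, so their roots span $V_A$. It follows that the roots of $\psi_v(K_v)$ span $V_{K_v}$.
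\end{proof}

\section{Walls in the Ultrapower}\label{sec_walls}

We now pass to the action of $\uW$ on $\uO$. Reflections, walls, half-spaces and galleries are the internal ones, and the parabolic subgroups are the conjugates of the groups $\uW_L$. Ranks are bounded, so every subset of $\uW$ has a parabolic closure, which is already the closure of a finite subset.

\begin{definition} A \emph{chain} is a sequence $H_0\supsetneq H_1\supsetneq\cdots$ of half-spaces of $\uO$, indexed by $\omega$. Its intersection $H$ is a \emph{limit half-space}. If $r_j$ is the reflection in the wall $\partial H_j$, then $Q(H)$ is the eventual value of $\Pc(r_j:j\geq k)$ as $k$ grows. The \emph{sides} of $H$ are $H$ and $\uO-H$. A wall \emph{straddles} $H$ if it meets both sides.
\end{definition}

Both sides are non-empty, convex and closed under sums. By convexity, a wall which straddles $H$ crosses all but finitely many $\partial H_j$. By saturation, a wall which crosses infinitely many $\partial H_j$ straddles $H$.

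\begin{lemma}\label{lem_limit} Let $H$ be a limit half-space and $Q=Q(H)$.
\begin{enumerate}[(a)]
\item $Q$ is infinite and irreducible, and it depends only on $H$.
\item If the wall of a reflection $r$ straddles $H$, then $r\in Q\times Q^\perp$. If moreover $Q$ is not Euclidean, then $rH=H$.
\item If $Q$ is not Euclidean, then no infinite dihedral reflection subgroup of $Q$ preserves $H$.
\end{enumerate}
\end{lemma}

\begin{proof} (a) Any two $r_j$ generate an infinite dihedral group, so $Q$ is infinite and irreducible. Let $(H'_k)$ be another chain with intersection $H$, and let $i$ be such that $r_j\in Q$ for $j\geq i$. By saturation, for all large $k$ there is $j\geq i$ with $H_i\supseteq H'_k\supseteq H_j$. Write $Q=g\,\uW_Lg^{-1}$. Then $g\,\uW_L$ has a chamber in $H_j$ and a chamber outside $H_i$, so $\partial H'_k$ is a wall of $Q$ by Fact~\ref{fact_walls}(c). We conclude by symmetry.

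(b) If $Q$ is Euclidean, apply Lemma~\ref{lem_euclid}. Otherwise it suffices to show that $rH=H$, since then $r$ normalizes $Q$ by (a). Suppose not. As $r$ is an involution, $rH\not\subseteq H$. Choose $i$ such that $rH\not\subseteq H_i$ and such that, for all $j\geq i$, $r_j\in Q$ and the wall $Y$ of $r$ crosses $\partial H_j$.

We claim that $r\partial H_j$ crosses $\partial H_b$ whenever $i\leq b<j$. The wall $r\partial H_j$ meets $H_b$, since it contains $Y\cap\partial H_j$. If it missed $\partial H_b$, then the convex set $\uO-H_b$ would lie on one side of it. This set contains $Y\cap\partial H_b$, which is fixed by $r$ and so is disjoint from $rH_j$. We would get $rH_j\subseteq H_b$, contrary to the choice of $i$.

Apply Fact~\ref{fact_grid} to $(H_b)_{i\leq b\leq k}$ and $(rH_j)_{k<j\leq l}$, with $k$ and then $l$ large. We find that $Q$ and $rQr$ generate a parabolic subgroup $Q\times rQr$. It is normalized by $r$, which exchanges the factors. This contradicts Fact~\ref{fact_parabolic}(b).

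(c) If a reflection $r$ preserves $H$, then its wall contains the points $p+rp$, so it straddles $H$. A dihedral group as in the statement thus gives an arbitrarily long nested family of half-spaces, bounded by walls of $Q$ which cross all but finitely many $\partial H_j$. By Fact~\ref{fact_grid}, their reflections generate a group meeting $Q$ trivially, which is absurd.
\end{proof}

The next proposition is the source of the bounded products needed for definability.

\begin{proposition}\label{prop_product} Let $x,y\in\uW$. There is a finite sequence of chambers $x=y_0,\dots,y_k=y$ such that each $z_l=y_{l-1}^{-1}y_l$ satisfies one of the following:
\begin{enumerate}[(i)]
\item $z_l\in S$;
\item $z_l\in\uW_{L}$ for some $L\subseteq S$ with $y_{l-1}\,\uW_Ly_{l-1}^{-1}=Q(H)$, where $H$ is a limit half-space separating $x$ from $y$.
\end{enumerate}
\end{proposition}

\begin{proof} We use induction on the size of the support $L$ of $x^{-1}y$. A limit half-space which separates two chambers of a minimal gallery separates its ends. So it suffices to cut a minimal gallery from $x$ to $y$ into finitely many pieces for which the statement holds. If $L$ is reducible, we use one component at a time.

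Let $L$ be irreducible. Starting from $x$, repeatedly cut off from a minimal gallery the shortest initial piece with support $L$. Such a piece is a gallery of smaller support followed by one step, so we are done if the process stops. Otherwise we get $\omega$ consecutive pieces with support $L$. We show that $P=x\,\uW_Lx^{-1}$ is then of the form $Q(H)$ with $H$ separating $x$ from $y$, so that $k=1$ works.

In each piece, take the walls crossed at the first occurrence of each letter of $L$. Their roots are linearly independent, so their reflections have parabolic closure $P$. List the half-spaces containing $y$ and bounded by all these walls, in the order in which the gallery enters them. Each tail of the list has parabolic closure $P$. Each term contains every later term whose wall it does not cross. By Fact~\ref{fact_walls}(b) and Ramsey's theorem, each infinite sublist contains a chain. Choose a chain $(H_j)$ in the list for which $Q=Q(H)$ has maximal rank.

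Suppose that $Q\neq P$. Since $P\geq Q$ is irreducible, it is not contained in $Q\times Q^\perp$. So the list contains a chain $(H'_k)$ whose reflections all lie outside $Q\times Q^\perp$. Let $H'$ be its intersection and $Q'=Q(H')$, so that $Q'\not\leq Q\times Q^\perp$. By Lemma~\ref{lem_limit}(b), each $\partial H'_k$ crosses only finitely many $\partial H_j$, whence $H\subseteq H'$. By Lemma~\ref{lem_limit}(a), $H\neq H'$. So for large $j$ the half-space $H_j$ contains no $H'_k$, and therefore $\partial H_j$ straddles $H'$. Thus $Q\leq Q'\times Q'^\perp$. Either $Q\leq Q'$, and then $Q=Q'$ by maximality, or $Q'$ centralizes $Q$. In both cases $Q'\leq Q\times Q^\perp$, a contradiction.
\end{proof}

\section{A Formula Implying Injectivity}\label{sec_formula}

This section is devoted to Theorem~\ref{th_formula}.

\subsection{Preparatory Work}

We fix endomorphisms $(\varphi_j)_{j<\omega}$ of $W$ with $\varphi_j(s)\in s^W$ for all $s\in S$, and we assume that their limit $\varphi:W\to\uW$ is an \emph{elementary} embedding. For a definable $\Delta\subseteq W$, we let $\Delta^\varphi\subseteq\uW$ be defined by the same formula, with the parameters replaced by their images under $\varphi$. For instance, $T^\varphi={}^*T$.

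\begin{lemma}\label{lem_definable}
\begin{enumerate}[(a)]
\item Twisting groups are definable.
\item If $A\subseteq S$ is irreducible and non-spherical, and $\varphi(A)$ lies in a Euclidean parabolic subgroup $P$ of $\uW$, then $A$ is Euclidean and $P\leq(W_A)^\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof} (a) The group $W_{(C_\infty)^\perp}$ is the centralizer of $C_\infty$. Now let $A$ be irreducible affine, let $\lambda=\lambda_A$, which is a translation, and let $N_A=W_A\times W_{A^\perp}$. We claim that
$$N_A=\{g\in W:g\lambda g^{-1}\text{ commutes with }\lambda\}.$$
The inclusion $\subseteq$ is clear. If $g\lambda g^{-1}$ commutes with $\lambda$, then it normalizes $\Pc(\lambda)=W_A$, so its parabolic closure $gW_Ag^{-1}$ lies in $N_A$. By Fact~\ref{fact_parabolic}(b) this closure is $W_A$, and $g\in N_A$. So $T\cap W_A=(T\cap N_A)-W_{A^\perp}$ is definable. Since $W_A$ has bounded reflection length, it is definable too.

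(b) The group $W_A$ embeds in the virtually abelian group $P$, so $A$ is affine. The element $\varphi(\lambda)$ has infinite order and is a product of two reflections of $P$, so it is a non-trivial translation. By the claim, $P\leq N_A^\varphi$. If $|A|=2$, then all $N_A$-conjugates of $\lambda$ equal $\lambda^{\pm1}$. So all $P$-conjugates of $\varphi(\lambda)$ equal $\varphi(\lambda)^{\pm1}$, although $P$ acts irreducibly in dimension at least $2$. Hence $A$ is Euclidean.

Each reflection in $N_A^\varphi$ lies in one of the commuting groups $(W_A)^\varphi$ and $(W_{A^\perp})^\varphi$. Since $P$ is irreducible and contains $\varphi(A)$, all its reflections lie in the first. Each element of $P$ is a finite product of these reflections.
\end{proof}

\begin{definition} Let $K\subseteq S$. A subgroup of $\uW$ is \emph{$K$-admissible} if it is contained in $(w\Delta w^{-1})^\varphi$ for some twisting group $\Delta$ of $K$ and some $w\in W_K$. For $p,q\in\uO$ we write $p\sim_Kq$ if $Q(H)$ is $K$-admissible for every limit half-space $H$ separating $p$ from $q$.
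\end{definition}

This is a $\varphi(W_K)$-invariant equivalence relation whose classes are closed under sums. Each class contains a chamber, since each point is strictly separated by no wall from some chamber.

\begin{lemma}\label{lem_cut} If the walls of two elements of $\varphi(K)$ lie on opposite sides of a limit half-space $H$, then $Q=Q(H)$ is $K$-admissible.
\end{lemma}

\begin{proof} Let $C$ be the set of $s\in S$ such that the wall of $\varphi(s)$ straddles $H$. Generators whose walls lie on opposite sides are not adjacent in $\Gamma$, so $C$ cuts $K$. By Lemma~\ref{lem_limit}(b), $\varphi$ maps each component of $C_\infty$ into $Q$ or into $Q^\perp$.

If $\varphi(C_\infty)\subseteq Q^\perp$, then $Q\leq(W_{(C_\infty)^\perp})^\varphi$. So $W_{(C_\infty)^\perp}$ is infinite, $C$ is flexible, and $Q$ is admissible. Otherwise $\varphi(A)\subseteq Q$ for some component $A$ of $C_\infty$. By Fact~\ref{fact_walls}(b), $W_A$ has an infinite dihedral reflection subgroup. So $Q$ is Euclidean, by Lemma~\ref{lem_limit}(b) and (c). By Lemma~\ref{lem_definable}(b), $A$ is Euclidean and $Q\leq(W_A)^\varphi$. Again $C$ is flexible and $Q$ is admissible.
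\end{proof}

\begin{lemma}\label{lem_basepoint} Let $K\subseteq S$ and $p\in\uO$. There is a finite sum $q$ of points of $\varphi(W_K)p$ such that $q\sim_K\varphi(w)q$ for all $w\in W_K$.
\end{lemma}

\begin{proof} For spherical $J\subseteq K$ let $\sigma_J=\sum_{w\in W_J}\varphi(w)$, acting on $\uO$. Let $q$ be obtained from $p$ by applying all the $\sigma_J$, in any order. We record an observation.
\begin{enumerate}
\item[$(*)$] Let $\Xi\subseteq\uO$ be closed under sums. Suppose that each element of $\varphi(K)$ has its wall in $\Xi$ or preserves $\Xi$, and that at least one has its wall in $\Xi$. Then $q\in\Xi$, and $\sigma_Jq\in\Xi$ for all $J$.
\end{enumerate}
Indeed, if some element of $\varphi(J)$ has its wall in $\Xi$, then $\sigma_J$ maps all of $\uO$ into $\Xi$. Otherwise it maps $\Xi$ into itself.

Fix $s\in K$ and let $q'=\sigma_{\{s\}}q$. Since $\varphi(s)$ fixes $q'$, it suffices to show that $q\sim_Kq'$. Suppose that $H$ separates $q$ from $q'$ and that $Q=Q(H)$ is not $K$-admissible.

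\smallskip\noindent\emph{Case 1: $Q$ is not Euclidean.} Let $\Xi$ be the side of $H$ containing $q'$. The reflection $\varphi(s)$ does not preserve $H$, since otherwise $q$ and $q'$ would be on the same side. By Lemma~\ref{lem_limit}(b), its wall lies in $\Xi$. By Lemmas~\ref{lem_cut} and~\ref{lem_limit}(b), $(*)$ applies. So $q\in\Xi$, a contradiction.

\smallskip
In the remaining cases $Q$ is Euclidean, and we write $\pi=\pi_Q$. Infinitely many walls of $Q$ separate $q$ from $q'$, so $\pi(q)$ and $\pi(q')$ are at infinite distance.

\smallskip\noindent\emph{Case 2: $\varphi(K)\subseteq Q\times Q^\perp$.} The set $J=\{t\in K:\varphi(t)\in Q\}$ is a union of components of $K$. It is spherical, by Lemma~\ref{lem_definable}(b), since $Q$ is not admissible. Once $\sigma_J$ has been applied, the image of our point under $\pi$ is fixed by $\varphi(W_K)$, and no later operator changes it. So $\pi(q)=\pi(q')$, a contradiction.

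\smallskip\noindent\emph{Case 3: $\varphi(u)\notin Q\times Q^\perp$ for some $u\in K$.} Pick $c$ on the wall of $\varphi(u)$, and let $\Xi$ be the set of points whose image under $\pi$ is at finite distance from $\pi(c)$. It is closed under sums. By Lemma~\ref{lem_euclid}, the wall of a reflection outside $Q\times Q^\perp$ lies in $\Xi$ as soon as it meets $\Xi$. A reflection in $Q$ whose wall meets $\Xi$ preserves $\Xi$, and so does every element of $Q^\perp$.

Suppose that $t\in K$, that $\varphi(t)\notin Q^\perp$, and that the wall of $\varphi(t)$ misses $\Xi$. Then infinitely many parallel walls of $Q$ separate $c$ from a point of that wall; if $\varphi(t)\in Q$, we take them parallel to that wall. By Lemma~\ref{lem_euclid}, all but finitely many of them separate the whole wall of $\varphi(u)$ from the whole wall of $\varphi(t)$. They yield a limit half-space $H'$ separating these two walls, and $Q(H')=Q$ by Fact~\ref{fact_parabolic}(c). This contradicts Lemma~\ref{lem_cut}. Hence $(*)$ applies, and $q,q'\in\Xi$, a contradiction.
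\end{proof}

\begin{proposition}\label{prop_related} There are definable sets $\Delta_v\subseteq\Tw(K_v)$, for $v\in\mathcal H$, such that for almost all $j$ there are $g_v\in\uW$ with:
\begin{enumerate}[(i)]
\item $g_v^{-1}g_{v'}\in\Delta_v^\varphi$ for each child $v'$ of $v$;
\item $g_v^{-1}\varphi_j(s)g_v\in\Delta_v^\varphi\,\varphi(s)$ for each $s\in K_v$.
\end{enumerate}
\end{proposition}

\begin{proof} For $x\in\uW$, represented by the sequence $(x^{(j)})_{j<\omega}$, put $g_j(x)=x^{(j)}x^{-1}\in\uW$. We claim that if $x\sim_Ky$, then there is a definable $\Delta\subseteq\Tw(K)$ such that $g_j(x)^{-1}g_j(y)\in\Delta^\varphi$ for almost all $j$.

Take $y_l$ and $z_l$ as in Proposition~\ref{prop_product}. For almost all $j$ we have $y^{(j)}=x^{(j)}z_1^{(j)}\cdots z_k^{(j)}$, and so
$$g_j(x)^{-1}g_j(y)=xz_1^{(j)}\cdots z_k^{(j)}y^{-1}=\prod_{l=1}^ky_{l-1}\big(z_l^{(j)}z_l^{-1}\big)y_{l-1}^{-1}.$$
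For almost all $j$, the $l$-th factor is trivial if $z_l\in S$, and otherwise it lies in a $K$-admissible group $Q(H)$ which does not depend on $j$. So we can take for $\Delta$ a product of at most $k$ conjugates of twisting groups. This set is definable by Lemma~\ref{lem_definable}(a), which proves the claim.

Now choose chambers $x_v$, starting from the root of $\mathcal H$. Apply Lemma~\ref{lem_basepoint} to $K_v$ and to the chamber of the parent of $v$ (to $e$, if $v$ is the root). Let $x_v$ be a chamber which no wall strictly separates from the resulting point. Then $x_v\sim_{K_v}\varphi(w)x_v$ for $w\in W_{K_v}$. Since classes are closed under sums, also $x_v\sim_{K_v}x_{v'}$ for each child $v'$. Put $g_v=g_j(x_v)$, and note that $g_j(\varphi(s)x_v)=\varphi_j(s)g_v\varphi(s)^{-1}$ for almost all $j$. We apply the claim to the finitely many pairs $(x_v,x_{v'})$ and $(x_v,\varphi(s)x_v)$, and we let $\Delta_v$ be the union of the resulting sets.
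\end{proof}

\subsection{A Proof of Theorem~\ref{th_formula}}

\begin{proof}[Proof of Theorem~\ref{th_formula}] Let $\Sigma$ be the quantifier-free type of $S$. It suffices to find $\delta\in\tp(S)$ whose solutions in $W$ satisfy $\Sigma$, as this property is expressed by sentences of $\mathrm{Th}(W)$. By Lemma~\ref{lem_marking}(2) we need only consider solutions with marking $[S]$.

Suppose that there is no such formula, and enumerate $\tp(S)$. For each $j$ there is a non-injective $\varphi_j\in\mathrm{End}(W)$, with $\varphi_j(s)\in s^W$ for $s\in S$, such that $\varphi_j(S)$ satisfies the first $j$ formulas. The limit $\varphi$ is elementary. Let $M$ be a common multiple of the orders of the torsion elements of $W$. Fix $j$ for which Proposition~\ref{prop_related} holds and $\varphi_j(\lambda_A)^M\neq e$ for all $A$, and fix $e\neq w\in\ker\varphi_j$. Regard $w$ and the $\lambda_A$ as words in $S$.

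The tuple $\varphi_j(S)$ shows that the following holds in $\uW$. There are elements $y_s\in T^\varphi$, for $s\in S$, and $g_v$, for $v\in\mathcal H$, such that $\bar y$ satisfies the Coxeter relations and
$$w(\bar y)=e,\qquad\lambda_A(\bar y)^M\neq e,\qquad g_v^{-1}g_{v'}\in\Delta_v^\varphi,\qquad g_v^{-1}y_sg_v\in\Delta_v^\varphi\,\varphi(s)$$
for all $A$, all $v$, all children $v'$ of $v$ and all $s\in K_v$. This is a first-order statement with parameters in $\varphi(W)$. Since $\varphi$ is elementary, the corresponding statement holds in $W$. It provides an endomorphism which kills $w$ and satisfies the hypotheses of Proposition~\ref{prop_tame}, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_embed}] Every model of $\mathrm{Th}(W)$ satisfies $\exists\bar x\,\delta(\bar x)$. If $W$ is co-Hopfian, then a composite of embeddings $W\to W'\to W$ is onto, so $W'\cong W$.
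\end{proof}

\section{Elementary Substructures and Prime Models}

Here we deduce Theorems~\ref{th_minimal} and~\ref{th_prime}.

\begin{proof}[Proof of Theorem~\ref{th_minimal}] Let $U$ be an elementary subgroup of $W$. It meets each of the finitely many conjugacy classes of involutions, so $T$ is definable over $U$. Each $u\in U$ is a product of some number of reflections, hence of that number of reflections lying in $U$. So $U$ is a reflection subgroup. Let $R$ be its canonical basis.

Let $R_0\subseteq R$ be finite, and write each $r\in R_0$ as a word $w_r(S)$. The formula
$$\delta(\bar x)\wedge\bigwedge_{s\in S}x_s\in T\wedge\bigwedge_{r\in R_0}w_r(\bar x)=r$$
has its parameters in $U$ and is satisfied by $S$. So it has a solution in $U$. By Theorem~\ref{th_formula}, this gives an injective homomorphism $\psi:W\to U$ which fixes $R_0$ pointwise and maps $S$ into $T$. Since $R_0\subseteq\psi(W)\leq U$, the set $R_0$ lies in the canonical basis of $\psi(W)$. Hence $|R_0|\leq|S|$ by Fact~\ref{fact_dyer}.

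So $R$ is finite, and we may take $R_0=R$. Then $\psi$ is the identity on $U$. For $w\in W$ we get $\psi(\psi(w))=\psi(w)$, and so $w=\psi(w)\in U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_prime}] The hypotheses say that $S$ is rigid and that $\Tw(S)$ is trivial. So, in the setting of Section~\ref{sec_formula}, Proposition~\ref{prop_related}(ii) shows that $\varphi_j(S)$ is conjugate to $\varphi(S)$ in $\uW$ for almost all $j$. In particular $\varphi_j(S)$ realizes $\tp(S)$. Choosing a sequence of counterexamples as in the proof of Theorem~\ref{th_formula}, we see that the hypothesis of Lemma~\ref{lem_marking}(2) holds for $\Sigma=\tp(S)$.

Thus some formula of $\tp(S)$ has only realizations of $\tp(S)$ as solutions. Each of them defines an elementary embedding $W\to W$, which is onto by Theorem~\ref{th_minimal}. So the orbit of $S$ is definable without parameters, and $W$ is prime. If $W'\equiv W$ is a Coxeter group of finite rank, then $W$ embeds elementarily in $W'$, and the embedding is onto by Theorem~\ref{th_minimal}.
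\end{proof}

\section{Homogeneity in Coxeter Groups}

We turn to Theorem~\ref{th_homogeneous}. Let $W^+=(W,[S])$, and let $\mathcal B$ be the set of Coxeter bases of $W$ whose set of reflections is $T$. By Fact~\ref{fact_dyer}, each of them has $|S|$ elements.

\begin{lemma}\label{lem_length} For each finite tuple $\bar b$ there are $S_2\in\mathcal B$ and $K\subseteq S_2$, with $\bar b$ in $\langle K\rangle$, such that the following holds. If $\bar a$ has the same type as $\bar b$ in $W^+$, then there are $S_1\in\mathcal B$ and an injective $\psi\in\mathrm{End}(W)$ such that $\psi(\bar a)=\bar b$, $K\subseteq\psi(S_1)$, and $\psi(s)\in s^W$ for all $s\in S$.
\end{lemma}

\begin{proof} For $S'\in\mathcal B$ let $\ell_{S'}(\bar b)$ be the sum of the lengths of the entries of $\bar b$, and let $\|\bar b\|$ be the minimum of these numbers. Choose $S_2$ attaining it, and let $K\subseteq S_2$ be minimal with $\bar b$ in $\langle K\rangle$.

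Write $\bar a=\bar w(S)$. In $W^+$, the tuple $\bar a$ satisfies the formula saying that it equals $\bar w(\bar x)$ for a solution $\bar x$ of $\delta$ with marking $[S]$. So does $\bar b$. This gives an injective $\psi$ with $\psi(\bar a)=\bar b$ and $\psi(s)\in s^W$. Let $R$ be the canonical basis of $U=\psi(W)$ in $(W,S_2)$. Since $R^U=U\cap T=\psi(T)$, the set $S_1=\psi^{-1}(R)$ belongs to $\mathcal B$. By Fact~\ref{fact_dyer},
$$\|\bar a\|\leq\ell_{S_1}(\bar a)=\ell_R(\bar b)\leq\ell_{S_2}(\bar b)=\|\bar b\|.$$
By symmetry $\|\bar b\|\leq\|\bar a\|$, so equality holds throughout. Hence $I(b)\subseteq U$ for each entry $b$ of $\bar b$, where $I$ is computed in $(W,S_2)$. These sets generate $\langle K\rangle$, and so $K\subseteq S_2\cap U\subseteq R$.
\end{proof}

\begin{lemma}\label{lem_standard} If $(W,S)$ is even and $(W,c)\equiv W^+$, then $c=[\alpha(S)]$ for some $\alpha\in\mathrm{Aut}(W)$.
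\end{lemma}

\begin{proof} Let $T'=\bigcup_{s\in S}c_s$. Every involution is a product of boundedly many elements of $T$, hence also of $T'$. So $T'$ generates $W$. Next, there is a solution $\bar x$ of $\delta$ with marking $c$ such that the embedding $\theta:s\mapsto x_s$ permutes the conjugacy classes of involutions, since this is expressed by a sentence true in $W^+$. Some power $\psi$ of $\theta$ induces the inverse permutation, so $\psi^{-1}(T)=T'$. Thus $\psi(W)$ is a reflection subgroup with set of reflections $\psi(T')$. By Fact~\ref{fact_dyer}, $W$ has a Coxeter basis $S'$ with set of reflections $T'$.

Finite subgroups of $W$ have bounded order, so the conditions of Lemma~\ref{lem_even} transfer from $W^+$ to $(W,c)$. Hence $S'$ is even, it has exactly one element $s'$ in each $c_s$, and $s\mapsto s'$ preserves the Coxeter matrix.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_homogeneous}] (1) Fix a tuple $\bar a$. By Lemma~\ref{lem_marking}(1), for each $\bar b$ with $\tp(\bar b)=\tp(\bar a)$ there is a marking $c$ with $(W^+,\bar b)\equiv(W,c,\bar a)$. So the number of types in $W^+$ of such tuples is at most the number of markings. It remains to bound the number of orbits within one type of $W^+$.

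Fix $\bar b$ and $K$ as in Lemma~\ref{lem_length}. Each $\bar a$ of the same type in $W^+$ comes with a basis $S_1\in\mathcal B$ and an injection $\iota=\psi^{-1}|_K:K\to S_1$. The tuple $\bar a$ is obtained by applying $\iota$ to fixed words in $K$ which spell $\bar b$. So its orbit is determined by the Coxeter matrix of $S_1$, provided that $S_1$ is listed starting with $\iota(K)$, in a fixed order of $K$. This matrix has size $|S|$, and its finite entries are orders of torsion elements of $W$. So there are boundedly many possibilities.

(2) Let $\tp(\bar a)=\tp(\bar b)$. By Lemmas~\ref{lem_marking}(1) and~\ref{lem_standard}, after moving $\bar b$ by an automorphism we may assume that the two tuples have the same type in $W^+$. Take $S_1$, $S_2$, $K$ and $\psi$ as in Lemma~\ref{lem_length}. By Lemma~\ref{lem_even}, the map sending each element of $S_1$ to its unique conjugate in $S_2$ extends to an automorphism $\alpha$. Since $\psi$ preserves each class of reflections, $\alpha$ and $\psi$ agree on $\psi^{-1}(K)$. Hence $\alpha(\bar a)=\bar b$.
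\end{proof}

\section{Torsion-Generated Models of RACGs}

We finish with Theorem~\ref{th_rigid}. The last step of the proof is the Frattini argument familiar from the theory of parafree groups.

\begin{lemma}\label{lem_residual} If the finite labels of $(W,S)$ are powers of $2$, then $W$ is residually a finite $2$-group.
\end{lemma}

\begin{proof} The representation $\rho_0$ is faithful, and it is defined over $\mathbb Z[\zeta]$ for a root of unity $\zeta\neq1$ of $2$-power order. The numbers $2$ and $2\cos(\pi/m(s,t))$ lie in the prime ideal $(1-\zeta)$, whose residue field is $\mathbb F_2$. So $W$ embeds in the corresponding principal congruence subgroup, which is residually a finite $2$-group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_rigid}] Let $M$ be a common multiple of the orders of the torsion elements of $W$, and hence of $G$. Let $\eta(\bar x)\in\tp(S)$ express the following.
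\begin{enumerate}[(i)]
\item The $x_s$ are involutions, and $o(x_sx_t)=m(s,t)$ whenever $m(s,t)<\infty$.
\item Each $y$ with $y^M=e$ is conjugate to one of a fixed finite list of words in $\bar x$.
\item The expansion by $[\bar x]$ satisfies a sentence true in $W^+$ and false in each of the finitely many structures $(W,c)\not\equiv W^+$.
\end{enumerate}
Let $G\models\eta(\bar g)$. By (i), the map $s\mapsto g_s$ defines a homomorphism $\theta:W\to G$. By (ii), $G$ is generated by finitely many conjugates of the $g_s$.

Since $W$ is linear, the Hilbert basis theorem shows that a tuple of $W$ satisfies all the relations of a finite generating tuple of $G$ once it satisfies a certain finite set of them. As $G\equiv W$, for each $e\neq h\in G$ there is therefore a homomorphism $\psi:G\to W$ with $\psi(h)\neq e$ and $W\models\eta(\psi(\bar g))$. In particular $G$ is residually a finite $2$-group, by Lemma~\ref{lem_residual}.

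Fix one such $\psi$. By (iii) and Lemma~\ref{lem_standard} we may assume that $\psi(g_s)\in s^W$. Then $U=\psi(G)$ is a reflection subgroup. By Fact~\ref{fact_dyer}, its classes of reflections are the $|S|$ distinct classes $\psi(g_s)^U$. Its finite labels divide labels of $W$, so it is even. By (i) and Lemma~\ref{lem_even}, applied to both $U$ and $W$, the two groups have the same Coxeter matrix. So $U\cong W$.

Consider the induced maps of pro-$2$ completions
$$\widehat W\xrightarrow{\ \widehat\theta\ }\widehat G\xrightarrow{\ \widehat\psi\ }\widehat U\cong\widehat W.$$
The second is onto. So is the first, because $\theta(W)$ normally generates $G$, and a proper subgroup of a finite $2$-group lies in a proper normal subgroup. A surjective endomorphism of a finitely generated profinite group is injective, so $\widehat\psi$ is injective. Since $G$ embeds in $\widehat G$, we conclude that $G\cong U\cong W$.
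\end{proof}

\begin{thebibliography}{99}

\bibitem{AP1} S.~Andr\'e and G.~Paolini. \emph{Around first-order rigidity of Coxeter groups}. arXiv:2407.01164.

\bibitem{AP2} S.~Andr\'e and G.~Paolini. \emph{Homogeneity in Coxeter groups and split crystallographic groups}. arXiv:2504.18354.

\bibitem{CM} P.-E.~Caprace and T.~Marquis. \emph{Open subgroups of locally compact Kac--Moody groups}. Math. Z. 274 (2013). arXiv:1108.4934.

\bibitem{CKN} M.~Casals-Ruiz, I.~Kazachkov and J.~de~la~Nuez Gonz\'alez. \emph{On the elementary theory of graph products of groups}. arXiv:2106.03782.

\bibitem{CKR} M.~Casals-Ruiz, I.~Kazachkov and V.~Remeslennikov. \emph{Elementary equivalence of right-angled Coxeter groups and graph products of finite abelian groups}. Bull. Lond. Math. Soc. 42 (2010).

\bibitem{davis} M.~W.~Davis. \emph{The Geometry and Topology of Coxeter Groups}. Princeton Univ. Press, 2008.

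\bibitem{deodhar_roots} V.~V.~Deodhar. \emph{On the root system of a Coxeter group}. Comm. Algebra 10 (1982).

\bibitem{deodhar} V.~V.~Deodhar. \emph{A note on subgroups generated by reflections in Coxeter groups}. Arch. Math. 53 (1989).

\bibitem{dyer} M.~Dyer. \emph{Reflection subgroups of Coxeter systems}. J. Algebra 135 (1990).

\bibitem{fioravanti} E.~Fioravanti. \emph{The Twist Conjecture and the Isomorphism Problem for Coxeter groups}. arXiv:2608.28348.

\bibitem{harpe} P.~de~la~Harpe. \emph{Groupes de Coxeter infinis non affines}. Exposition. Math. 5 (1987).

\bibitem{humphreys} J.~E.~Humphreys. \emph{Reflection Groups and Coxeter Groups}. Cambridge Univ. Press, 1990.

\bibitem{krammer} D.~Krammer. \emph{The conjugacy problem for Coxeter groups}. Groups Geom. Dyn. 3 (2009).

\bibitem{marker} D.~Marker. \emph{Model Theory: An Introduction}. Springer, 2002.

\bibitem{MP} J.~McCammond and T.~K.~Petersen. \emph{Bounding reflection length in an affine Coxeter group}. J. Algebraic Combin. 34 (2011).

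\bibitem{MT} M.~Mihalik and S.~Tschantz. \emph{Visual decompositions of Coxeter groups}. Groups Geom. Dyn. 3 (2009).

\bibitem{MPS} B.~M\"uhlherr, G.~Paolini and S.~Shelah. \emph{First-order aspects of Coxeter groups}. J. Algebra 595 (2022). arXiv:2010.13161.

\bibitem{NR} G.~A.~Niblo and L.~D.~Reeves. \emph{Coxeter groups act on CAT(0) cube complexes}. J. Group Theory 6 (2003).

\bibitem{houcine} A.~Ould Houcine. \emph{Homogeneity and prime models in torsion-free hyperbolic groups}. Confluentes Math. 3 (2011).

\bibitem{PS} G.~Paolini and R.~Sklinos. \emph{Profinite rigidity of affine Coxeter groups}. arXiv:2407.01141.

\bibitem{perin} C.~Perin. \emph{Elementary embeddings in torsion-free hyperbolic groups}. Ann. Sci. \'Ec. Norm. Sup\'er. 44 (2011).

\bibitem{perin_sklinos} C.~Perin and R.~Sklinos. \emph{Homogeneity in the free group}. Duke Math. J. 161 (2012).

\end{thebibliography}

\end{document}
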